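# A short proof of the strong law of large numbers for branching Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kouritzin, Lê and Sezer proved a strong law of large numbers for supercritical branching systems whose particles follow a Gaussian process with memory. We give a short proof of their theorem in full generality. The idea is to freeze the particles' positions at a lattice time while the population continues to branch. This produces a martingale, so one variance bound controls all later times. The proof allows a larger class of test functions. We also show by example that the lattice hypothesis of the theorem cannot be dropped, which settles a point left open in the original paper.

## 1. The theorem

### The model

The model is that of [KLS]. Let $K(t,v)$, $t>v>0$, be a real measurable kernel such that

$$\sigma(t)^2=\int_0^tK(t,v)^2\,dv<\infty,\qquad\text{and put}\quad \sigma_1(t,s)^2=\int_0^sK(t,v)^2\,dv .$$

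The motion is the Gaussian process $U_tx+\int_0^tK(t,v)\,dW_v$. Here $W$ is a Brownian motion in $\mathbb R^d$, $x\in\mathbb R^d$, and $(U_t)$ is a continuous matrix semigroup. The history of the motion on an interval $[0,r]$, $r\ge0$, is called the *memory* and is held fixed. Thus

$$a(t)=U_tx+\int_0^rK(t,v)\,dW_v$$

is a deterministic function.

One particle is born at time $r$. Independently of everything else, each particle lives for an exponential time of rate $V$ and is then replaced by a random number of children, drawn from a fixed law with mean $m$. The family tree, with its birth and death times, is the *genealogy*. Let $I_t$ be the set of particles alive at time $t$, and let $N_t=|I_t|$.

Each particle $\alpha$ carries a driving path $W^\alpha$. Up to the birth of $\alpha$, this is the path of its parent, or the memory if $\alpha$ is the first particle. Afterwards it continues forever with fresh independent Brownian increments. For $t\ge r$, put

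$$\xi^\alpha_t=a(t)+\int_r^tK(t,v)\,dW^\alpha_v,\qquad X_t=\sum_{\alpha\in I_t}\delta_{\xi^\alpha_t}.$$

If $\alpha\in I_t$ and $r\le s\le t$, then $\xi^\alpha_s$ is the position of the ancestor of $\alpha$ at time $s$. A particle counts as its own ancestor and descendant.

We write $\xi$ for the path of the first particle. As is implicit in (C4) below, we fix a version of the integral, the same for all particles, whose oscillations over intervals are measurable. A separable version will do, and continuity is not assumed.

### Hypotheses and statement

The hypotheses of [KLS] are as follows.

- **(T)** The memory is *typical*: $\sigma(t)^{-1}\int_0^rK(t,v)\,dW_v\to0$ as $t\to\infty$.
- **(C0)** The offspring law has finite variance, and $\beta:=V(m-1)>0$.
- **(C1)** $\sigma(t)\to\ell\in(0,\infty]$ and $e^{-\beta t}\sigma(t)^d\to0$.
- **(C2)** $U_t/\sigma(t)$ converges to a matrix $U_\infty$.
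- **(C3)** There is a positive function $b$, with $b(t)<t$ for large $t$, such that
$$e^{-\beta b(t)}\sigma(t)^d\to0,\qquad \frac{\sigma_1(t,b(t))\sqrt{\ln t}}{\sigma(t)}\to0 .$$
- **(C4)** There are $\gamma>0$ and an increasing sequence $t_n>r$ such that $t_n\ge n^\gamma$ and $t_{n+1}-t_n\to0$. With $J_n=[t_n,t_{n+1}]$, it satisfies
$$\sup_{t\in J_n}\Big|\frac{\sigma(t)}{\sigma(t_n)}-1\Big|\to0,\qquad \sum_ne^{-\beta b(t_n)}\sigma(t_{n+1})^d<\infty,$$
and, for all sufficiently small $\varepsilon>0$,
$$\sum_n\sigma(t_n)^d\,p_n(\varepsilon)<\infty,\qquad\text{where}\quad p_n(\varepsilon)=\mathbb P\Big(\sup_{v,v'\in J_n}|\xi_v-\xi_{v'}|\ge\varepsilon\Big).$$

Let $\varphi$ be the standard Gaussian density on $\mathbb R^d$. With the convention $y/\infty=0$, define

$$\mu_t=e^{-\beta t}\sigma(t)^dX_t,\qquad \nu(dy)=\varphi\Big(\frac y\ell-U_\infty x\Big)\,dy,\qquad M=\lim_{t\to\infty}e^{-\beta t}N_t .$$

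In the notation of [KLS], $M=e^{-\beta r}F$.

**Theorem 1.** *Assume (T) and (C0)–(C4). Almost surely,*

$$\lim_{t\to\infty}\mu_t(g)=M\nu(g)$$

*holds simultaneously for all continuous $g:\mathbb R^d\to\mathbb R$ such that*

- *$g$ is bounded, if $\ell<\infty$;*
- *$\sup_y(1+|y|)^q|g(y)|<\infty$ for some $q>d$, if $\ell=\infty$.*

This contains the main result of [KLS], their Theorem 2.2, which requires $g$ to decay exponentially when $\ell=\infty$.

## 2. Previous work and what is new

For Markov motions, strong laws of this kind go back to Watanabe [W] and Asmussen and Hering [AH]. See [EHK] and [BBC] for later developments, and [DEH] for a recent moment proof of convergence in law. Those works rely on the Markov property and on spectral information about the mean semigroup, and they do not cover the present model.

The only proof I know for general Volterra kernels is the original one in [KLS, Sections 3 and 5]. It has five stages:

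1. an exact spatial second-moment formula, obtained by solving an integral equation and proving uniqueness;
2. a strong law along the times $t_n$;
3. a lower bound between these times, with one estimate for displacements and another for deaths;
4. a different argument for the upper bound, using two families of conditional-expectation martingales;
5. a passage from sets to all test functions, using step functions and a theorem on strongly separating classes.

**The main contribution of this paper is a simpler proof.** We study the sum

$$e^{-\beta t}\sum_{\alpha\in I_t}f(\xi^\alpha_{t_n}),\qquad t\ge t_n,$$

in which the population is taken at time $t$ and the positions at time $t_n$. It is a martingale in $t$, whatever the motion and whatever the sign of $f$. This has two consequences.

- The variance bound needed at time $t_n$ controls all $t\ge t_n$ at once. The fluctuations caused by births and deaths between lattice times need no separate analysis.
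- Signed test functions are allowed, so an upper bound suffices. Stages 3 and 4 are replaced by the single pathwise inequality (8).

In addition, Cauchy–Schwarz within each family replaces stage 1, and separability of $C_0(\mathbb R^d)$ suffices for stage 5.

Three elementary devices are retained from earlier work: conditioning at an earlier time [AH, KLS], truncating the ancestors' Gaussian contributions [KLS], and counting fast particles by a first moment [KLS]. They are carried out in full below. No result of [KLS] is used.

There are also two additions to the results.

- The proof gives the larger class of test functions stated above. It also needs only that the gaps $t_{n+1}-t_n$ are bounded.
- Kouritzin, Lê and Sezer remark that it is not clear whether their theorem can be proved without (C4). Section 4, which is independent of the proof, shows that it cannot.

## 3. The proof

### 3.1. Standard facts and notation

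Constants $C$ never depend on $n$ or $t$. Let $\mathcal F_s$ be generated by the genealogy and the driving paths up to time $s$. Two properties follow directly from the construction.

- Given $\mathcal F_s$, the families descending from the particles of $I_s$, with their Brownian increments after time $s$, are independent copies of a branching Brownian motion.
- Given the genealogy, each $W^\alpha$ has Brownian increments after time $r$. So, in a set of particles determined by the genealogy, the expected number with a given path property is the expected size of the set times the probability of that property.

We use the classical facts [AN, Chapter III] that

$$\mathbb EN_t=e^{\beta(t-r)},\qquad \mathbb EN_t^2\le Ce^{2\beta(t-r)},\tag{1}$$

and that $e^{-\beta t}N_t$ is a right-continuous nonnegative martingale. In particular, $M$ exists and is finite. Each living particle produces children at mean rate $Vm$, so

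$$\mathbb E\,\#\{\text{particles born by time }t\}=1+Vm\int_r^t\mathbb EN_v\,dv\le Ce^{\beta t}.\tag{2}$$

We also use Doob's inequality $\mathbb E\sup_tL_t^2\le4\sup_t\mathbb EL_t^2$ for right-continuous martingales, and the fact that nonnegative random variables with summable expectations tend to $0$ almost surely.

Put

$$s_n=b(t_n),\qquad \tau_n^2=\int_{s_n}^{t_n}K(t_n,v)^2\,dv=\sigma(t_n)^2-\sigma_1(t_n,s_n)^2 .$$

By (C1) and (C3), $s_n\to\infty$ and $\tau_n/\sigma(t_n)\to1$. We consider only $n$ large enough that $r<s_n<t_n$ and $\tau_n>0$. The hypotheses give

$$\sum_ne^{-\beta s_n}\tau_n^d<\infty,\qquad \frac{\sigma_1(t_n,s_n)^2\ln n}{\tau_n^2}\to0,\qquad \frac{y-a(t_n)}{\tau_n}\to\frac y\ell-U_\infty x\quad(y\in\mathbb R^d).\tag{3}$$

The first statement comes from (C4), the second from (C3) and $t_n\ge n^\gamma$, and the third from (T), (C1) and (C2).

### 3.2. Frozen positions

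**Lemma 2.** *Let $f$ be a bounded integrable Borel function on $\mathbb R^d$, and put*

$$Y_n(t)=\tau_n^d\,e^{-\beta t}\sum_{\alpha\in I_t}f(\xi^\alpha_{t_n}),\qquad t\ge t_n .$$

*Then $\sup_{t\ge t_n}|Y_n(t)-M\nu(f)|\to0$ almost surely as $n\to\infty$.*

**Proof.** Write $s=s_n$ and $\tau=\tau_n$, and let $t\ge t_n$. For $u\in I_s$, let $N^u_t$ be the number of descendants of $u$ in $I_t$, and let $Z_u$ be the sum of $f(\xi^\alpha_{t_n})$ over these descendants. Put

$$\eta_u=\int_r^sK(t_n,v)\,dW^u_v,\qquad h_n(z)=\int_{\mathbb R^d}f(y)\,\varphi\Big(\frac{y-a(t_n)-z}{\tau}\Big)\,dy .$$

Given $\mathcal F_s$ and the whole genealogy, each position appearing in $Z_u$ is Gaussian with mean $a(t_n)+\eta_u$ and covariance $\tau^2\,\mathrm{Id}$. So each term of $Z_u$ has conditional mean $\tau^{-d}h_n(\eta_u)$ and conditional second moment at most $\tau^{-d}\|f\|_2^2$.

By Cauchy–Schwarz, $Z_u^2$ is at most $N^u_t$ times the sum of the squares of its terms. Averaging over the genealogy and using (1), we obtain

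$$\begin{aligned}\mathbb E[Z_u\mid\mathcal F_s]&=e^{\beta(t-s)}\tau^{-d}h_n(\eta_u),\\ \mathbb E[Z_u^2\mid\mathcal F_s]&\le\mathbb E[(N^u_t)^2\mid\mathcal F_s]\,\tau^{-d}\|f\|_2^2\le Ce^{2\beta(t-s)}\tau^{-d}.\end{aligned}\tag{4}$$

In particular,

$$A_n:=\mathbb E[Y_n(t)\mid\mathcal F_s]=e^{-\beta s}\sum_{u\in I_s}h_n(\eta_u)$$

does not depend on $t$.

*Step 1: $Y_n$ stays close to $A_n$.* The $Z_u$ are independent given $\mathcal F_s$. Hence (4) and (1) give, for all $t\ge t_n$,

$$\mathbb E\,(Y_n(t)-A_n)^2=\tau^{2d}e^{-2\beta t}\,\mathbb E\sum_{u\in I_s}\operatorname{Var}(Z_u\mid\mathcal F_s)\le Ce^{-\beta s}\tau^d.\tag{5}$$

Grouping the particles instead by their ancestors at time $t_n$, we have

$$Y_n(t)=\tau^d\sum_{\theta\in I_{t_n}}f(\xi^\theta_{t_n})\,e^{-\beta t}N^\theta_t ,$$

where $N^\theta_t$ counts the descendants of $\theta$ in $I_t$. The coefficients $f(\xi^\theta_{t_n})$ are bounded and $\mathcal F_{t_n}$-measurable, and each $e^{-\beta t}N^\theta_t$ is a population martingale. Thus $(Y_n(t)-A_n)_{t\ge t_n}$ is a right-continuous martingale. By Doob's inequality, (5) and (3),

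$$\sum_n\mathbb E\sup_{t\ge t_n}(Y_n(t)-A_n)^2\le C\sum_ne^{-\beta s_n}\tau_n^d<\infty .\tag{6}$$

So $\sup_{t\ge t_n}|Y_n(t)-A_n|\to0$ almost surely.

*Step 2: $A_n\to M\nu(f)$.* Since $0\le\varphi\le1$ and $|\nabla\varphi|\le1$, we have $|h_n(z)-h_n(0)|\le\|f\|_1\min(1,|z|/\tau)$. Therefore, for any $\delta>0$,

$$\big|A_n-e^{-\beta s}N_s\,h_n(0)\big|\le\|f\|_1\big(\delta\,e^{-\beta s}N_s+Q_n\big),\tag{7}$$

where $Q_n=e^{-\beta s}\,\#\{u\in I_s:|\eta_u|>\delta\tau\}$.

Given the genealogy, each coordinate of $\eta_u$ is a centred Gaussian with variance at most $\sigma_1(t_n,s_n)^2$. The Gaussian tail bound and (3) yield

$$\mathbb EQ_n\le2d\,\exp\Big(-\frac{\delta^2\tau_n^2}{2d\,\sigma_1(t_n,s_n)^2}\Big)=O(n^{-2}),$$

where the bound is read as $0$ if $\sigma_1(t_n,s_n)=0$. So $Q_n\to0$ almost surely.

Also $e^{-\beta s_n}N_{s_n}\to M$ almost surely, and $h_n(0)\to\nu(f)$ by (3) and dominated convergence. Thus (7) gives $\limsup_n|A_n-M\nu(f)|\le\delta M\|f\|_1$ almost surely. Let $\delta\downarrow0$ along a sequence. ∎

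### 3.3. Proof of Theorem 1

Write $w_q(y)=(1+|y|)^{-q}$.

*One test function.* Let $g$ be continuous with $|g|\le Cw_q$ for some $q>d$. Here $\ell$ may be finite or infinite. For small $\varepsilon\in(0,1)$, put

$$g_\varepsilon(y)=\max_{|z-y|\le\varepsilon}g(z).$$

These functions are continuous, satisfy $|g_\varepsilon|\le2^qCw_q$, and tend to $g$ pointwise as $\varepsilon\downarrow0$.

Call $\alpha$ *fast* if $\sup_{v,v'\in J_n}|\xi^\alpha_v-\xi^\alpha_{v'}|\ge\varepsilon$. Let $R_n$ be the number of fast particles born by time $t_{n+1}$. By (2), $\mathbb ER_n\le Ce^{\beta t_{n+1}}p_n(\varepsilon)$. Since the gaps $t_{n+1}-t_n$ are bounded, (C4) gives

$$\sum_n\mathbb E\big[\tau_n^de^{-\beta t_n}R_n\big]\le C\sum_n\sigma(t_n)^dp_n(\varepsilon)<\infty .$$

So $\tau_n^de^{-\beta t_n}R_n\to0$ almost surely.

Let $t\in J_n$ and $\alpha\in I_t$. The difference $g(\xi^\alpha_t)-g_\varepsilon(\xi^\alpha_{t_n})$ is always at most $2\|g\|_\infty$, and it is at most $0$ unless $\alpha$ is fast. Summing over $I_t$, with $Y_n$ defined from $f=g_\varepsilon$, we get

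$$\mu_t(g)\le\Big(\frac{\sigma(t)}{\tau_n}\Big)^d\Big(Y_n(t)+2\|g\|_\infty\,\tau_n^de^{-\beta t_n}R_n\Big),\qquad t\in J_n .\tag{8}$$

By (C4) and Lemma 2, the right side tends almost surely to $M\nu(g_\varepsilon)$, uniformly over $t\in J_n$. Letting $\varepsilon\downarrow0$ along a sequence and using dominated convergence, we obtain $\limsup_{t\to\infty}\mu_t(g)\le M\nu(g)$ almost surely. The same bound applied to $-g$ gives

$$\mu_t(g)\to M\nu(g)\quad\text{almost surely}.\tag{9}$$

*All test functions at once.* Let $\mathcal D$ be a countable set of compactly supported continuous functions that is uniformly dense in $C_0(\mathbb R^d)$. If $\ell=\infty$, let $w$ range over the functions $w_q$ with rational $q>d$. If $\ell<\infty$, let $w=1$. Outside a single null set,

$$\mu_t(wh)\to M\nu(wh)\qquad\text{for all such }w\text{ and all }h\in\mathcal D\cup\{1\}.$$

Indeed, this is (9) except when $\ell<\infty$ and $w=h=1$. In that case $\mu_t(1)=\sigma(t)^de^{-\beta t}N_t\to\ell^dM=M\nu(1)$.

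Outside this null set, the finite measures $w\mu_t$ therefore converge to $Mw\nu$ vaguely and in total mass. Hence they converge weakly, including when $M=0$. Every $g$ in the theorem has the form $wh$, with $w$ as above and $h$ bounded and continuous. So $\mu_t(g)\to M\nu(g)$ for all such $g$. ∎

## 4. Hypothesis (C4) cannot be dropped

**Proposition 3.** *There is a system satisfying (T) and (C0)–(C3) for which the conclusion of Theorem 1 fails almost surely, for a compactly supported test function. Its motion has continuous paths and generates the same filtration as $W$, as [KLS] require of the representation.*

**Proof.** Take $d=1$, $r=0$, $x=0$, $U_t=1$, and binary branching at rate $1$. Then $\beta=1$, and $M$ is the limit for a Yule process. It is exponentially distributed [AN, Chapter III], so $M>0$ almost surely. Put

$$\lambda(t)=\int_0^t\exp(e^{4v})\,dv,\qquad K(t,v)=\sqrt{\lambda'(v)}\;e^{-(\lambda(t)-\lambda(v))/2}.$$

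The motion is an Ornstein–Uhlenbeck process run on the fast clock $\lambda$. Since $e^{\lambda(t)/2}\xi_t$ is the Wiener integral of a positive continuous function, $\xi$ is continuous and generates the filtration of $W$. Moreover,

$$\int_s^tK(t,v)^2\,dv=1-e^{-(\lambda(t)-\lambda(s))}.\tag{10}$$

Thus $\sigma(t)\to1$ and $\sigma_1(t,t/2)^2\le e^{-t/2}$. So (T) and (C0)–(C3) hold with $b(t)=t/2$, and $\nu$ is the standard Gaussian law.

We show that $D=[-\frac12,\frac12]$ contains no particle at arbitrarily large times. For $n\ge1$, let $G_n$ be the event that $N_n\le e^{2n}$ and no branching occurs during $[n,n+e^{-2n}]$. Then

$$\mathbb P(G_n^c)\le e^{-2n}\,\mathbb EN_n+e^{-2n}\,\mathbb EN_n=2e^{-n}.$$

Let $k=\lceil\exp(e^{3n})\rceil$ and $v_j=n+je^{-2n}/k$ for $0\le j\le k$. Then

$$\lambda(v_j)-\lambda(v_{j-1})\ge\exp(e^{4n}-2n)/k\ge1 .$$

Condition on a genealogy in $G_n$ and on the driving paths up to time $v_{j-1}$. By (10), the $N_n$ positions at time $v_j$ are independent Gaussians with variance at least $1/2$. Each lies outside $D$ with probability at least $1-\pi^{-1/2}>e^{-1}$. So $X_{v_j}(D)=0$ with conditional probability at least $\exp(-e^{2n})$. Iterating over $j$ gives

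$$\mathbb P\big(X_{v_j}(D)>0\text{ for all }1\le j\le k\big)\le2e^{-n}+\exp\big(-\exp(e^{3n}-e^{2n})\big).$$

This is summable in $n$. By the Borel–Cantelli lemma, almost surely $X_t(D)=0$ for arbitrarily large $t$. For any nonzero continuous $g\ge0$ supported in $D$, it follows that

$$\liminf_{t\to\infty}\mu_t(g)=0<M\nu(g)\quad\text{almost surely}.\qquad∎$$
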